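\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmsmooth}{Theorem \ref{smooth_closed}}
\newtheorem*{thmindep}{Theorem \ref{independence}}
\newtheorem*{thmkappa}{Theorem \ref{gamma_kappa}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\title[Non-triviality of foliated characteristic classes]{Non-triviality and independence of foliated characteristic classes on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every polynomial $P$ in the Pontryagin classes determines a class $\gamma_P$ in the foliated cohomology of a transversely symplectic foliation. We construct smooth, topologically trivial foliated torus bundles over closed manifolds on which $\gamma_P$ is non-trivial for every monomial allowed by Bott vanishing. We also show that, on foliated bundles of character varieties, the classes given by the Pontryagin character are non-zero multiples of the Mumford-Morita-Miller classes. It follows that the classes $\gamma_P$ satisfy no linear relation in a range of degrees proportional to the codimension, even for foliations of closed manifolds with trivial normal bundle.
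\end{abstract}

\maketitle

\section{Introduction}
Consider a foliation of codimension $2n$ with transverse symplectic form $\omega$, and a polynomial $P$ of degree $4j \leq 4n$ in the Pontryagin classes of its normal bundle. Building on work of Kontsevich \cite{Kon}, Kotschick and Morita \cite{KM3} divided $\omega^{n-j} \wedge P$ by $\omega^n$ to obtain a class $\gamma_P$ of degree $2j$ in foliated cohomology, and proved that it can be non-zero for $P = p_1^j$. Bowden \cite{Bow} then showed that $\gamma_{p_1^n}$ can be non-zero on a closed leaf of a topologically trivial foliated $\R^{2n}$-bundle. His foliations have finite differentiability and live on open manifolds, and he asked whether these restrictions can be removed. Our first result removes both.

\begin{thmsmooth}
For every $n \geq 1$ there is a $C^\infty$ foliated $T^{2n}$-bundle with Hamiltonian holonomy over a closed manifold, together with a closed leaf $L$, such that:
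\begin{enumerate}
\item the bundle and the normal bundle of the foliation are topologically trivial;
\item $L$ has trivial linear holonomy;
\item $\gamma_P|_L \neq 0$ for every monomial $P$ of degree at most $4n$ in the Pontryagin classes.
\end{enumerate}
The same holds with fibre $\R^{2n}$.
\end{thmsmooth}

\noindent The bound on the degree is that of Bott's vanishing theorem. Property (2) shows that $\gamma_{p_1}$ does not obstruct triviality of the linear holonomy, which corrects an assertion in \cite{Bow} (see Remark \ref{sign}).

The examples above, like those in \cite{Bow} and \cite{KM3}, are products of foliations of codimension two. Such products detect only one characteristic class in each degree; for instance, the form $p_1^2 - 2p_2$ vanishes on all of them. Kotschick and Morita raised the problem of the non-triviality of the classes involving higher Pontryagin classes (\cite{KM3}, Remark 5). We solve it for arbitrary polynomials once the codimension exceeds a fixed multiple of the degree.

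\begin{thmindep}
Let $P$ be a non-zero real polynomial of degree $4j$ in the Pontryagin classes.
\begin{enumerate}
\item If $n \geq 9j/2$, there is a closed manifold $M$ with a smooth transversely symplectic foliation of codimension $2n$ such that $\omega^{n-j} \wedge P \neq 0$ in $H^{2n+2j}(M,\R)$. In particular $\gamma_P \neq 0$.
\item If $n \geq 9j$, there is a closed manifold with a smooth transversely symplectic foliation of codimension $2n$ that has trivial normal bundle and a closed leaf $L$ with $\gamma_P|_L \neq 0$.
\end{enumerate}
\end{thmindep}

\noindent The new examples come from the action of the mapping class group on the moduli space $N$ of flat $SU(2)$-connections of odd degree on a surface of genus $g$. This action turns a surface bundle with a section into a foliated $N$-bundle. Write $s_j = \tr F^{2j}$, where $F$ is the curvature of the normal bundle, and let $\kappa_j$ be the $j$-th Mumford-Morita-Miller class of the surface bundle.

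\begin{thmkappa}
On the foliated $N$-bundle $M$ one has
\[ \gamma_{s_j} = \pm 2\,(2j+1)!!\; \kappa_j \quad \text{in } H^{2j}_{\F}(M), \qquad 1 \leq j \leq 3g-3. \]
\end{thmkappa}

\noindent We do not know whether Theorem \ref{independence} holds in the full range $n \geq j$.

The proof of Theorem \ref{smooth_closed} follows the passage from jets to germs to diffeomorphisms in \cite{Bow}, but replaces the normal form theorem used there by an infinite product in the spirit of Sternberg \cite{Ste}. In Theorem \ref{gamma_kappa} we use Atiyah classes as in Kapranov's treatment of Rozansky-Witten theory \cite{Kap} (see also \cite{HS}), and a twisted version of the contraction formula by which Kawazumi and Morita \cite{KaM} obtain the classes $\kappa_j$ from trivalent graphs.

\subsection*{Notation and Conventions:}
Manifolds are oriented, manifolds and foliations are of class $C^\infty$, and cohomology has real coefficients. Polynomials in the Pontryagin classes are homogeneous, with $\deg p_k = 4k$. We write $[a,b] = aba^{-1}b^{-1}$. The symbol $\pm$ stands for a sign that depends only on degrees and on conventions.

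\section{Curvature classes in foliated cohomology}
Let $\F$ be a foliation of $M$ with normal bundle $\nu$. Let $I$ be the ideal of forms whose restriction to each leaf is zero, and $I^p$ its $p$-th power. A \emph{foliated vector bundle} is a bundle $W$ with a flat connection along the leaves, the basic example being $\nu$. Any extension $\nabla$ of this partial connection is called a \emph{Bott connection}. The operator $d^\nabla$ preserves the $W$-valued forms in $I^p$ and induces on $I^p/I^{p+1}$ the leafwise differential with coefficients in $\Lambda^p\nu^* \otimes W$. We set
\[ H^{p,q}(M,W) = H^q_{\F}(M, \Lambda^p \nu^* \otimes W), \]
so that $H^{0,q}(M) = H^q_\F(M)$ is the usual foliated cohomology. The wedge product induces products on these groups.

The curvature $F_W$ of a Bott connection lies in $I$, and by the Bianchi identity it defines a class in $H^{1,1}(M,\End W)$. This is the Atiyah class of $W$, introduced by Molino \cite{Mol}. It is independent of $\nabla$, because two Bott connections differ by a one-form in $I$.

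\begin{lem}\label{naturality}
If $\xi \in H^{p,q}(M,W)$, then $F_W \wedge \xi = 0$ in $H^{p+1,q+1}(M,W)$.
\end{lem}
\begin{proof}
Represent $\xi$ by a form in $I^p$ with $d^\nabla \xi \in I^{p+1}$. Then $F_W \wedge \xi = d^\nabla(d^\nabla \xi)$ is the differential of a form in $I^{p+1}$.
\end{proof}

Now suppose that $\F$ has codimension $2n$ and a transverse symplectic form $\omega$. We only use Bott connections on $\nu$ that preserve $\omega$. Since $I^{2n+1} = 0$, multiplication by $\omega^n$ is an isomorphism $H^{0,q}(M) \to H^{2n,q}(M)$. For a polynomial $P$ of degree $4j \leq 4n$ we can therefore define $\gamma_P \in H^{2j}_\F(M)$ by
\begin{equation}\label{def_gamma}
\frac{\omega^{n-j}}{(n-j)!} \wedge P(F_\nu) = \frac{\omega^n}{n!} \wedge \gamma_P .
\end{equation}
Up to the factorials this is the definition in \cite{Bow}. For $j > n$ we put $\gamma_P = 0$. The class $\gamma_P$ is natural under maps transverse to $\F$, and replacing $\omega$ by $t\omega$ multiplies it by $t^{-j}$.

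Put $s_m = \tr F_\nu^{2m}$. Then
\begin{equation}\label{newton}
1 + p_1 + p_2 + \cdots = \exp \Big( - \sum_{m \geq 1} \frac{s_m}{2m (2\pi)^{2m}} \Big).
\end{equation}
Hence the products $s_\lambda = s_{\lambda_1} \cdots s_{\lambda_r}$, where $\lambda$ runs over the partitions of $j$, form a basis of the polynomials of degree $4j$. Our normalisation makes the following formula free of constants.

\begin{lem}\label{product}
For a product of transversely symplectic foliations on $M' \times M''$,
\[ \gamma_{s_\lambda} = \sum \gamma_{s_{\lambda'}}(M') \times \gamma_{s_{\lambda''}}(M''), \]
where the sum is over all ways of distributing the parts $\lambda_1, \dots, \lambda_r$ between two lists $\lambda'$ and $\lambda''$. The class attached to the empty list is $1$.
\end{lem}
\begin{proof}
For the direct sum connection we have $s_m = s_m' + s_m''$, and also $\omega = \omega' + \omega''$. So the left side of \eqref{def_gamma} is the sum of the terms
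\[ \frac{(\omega')^a}{a!}\, s'_{\lambda'} \wedge \frac{(\omega'')^b}{b!}\, s''_{\lambda''}, \qquad a + b = n - j. \]
Such a term vanishes unless $a + |\lambda'| \leq n'$ and $b + |\lambda''| \leq n''$, where $2n'$ and $2n''$ are the codimensions. As $n = n' + n''$, both must be equalities.
\end{proof}

\section{Leaf invariants in codimension two}
Write $z = (x,y)$ for a point of $\R^2$, and put
\[ \omega = dx \wedge dy, \qquad X_f = (-f_y, f_x), \qquad \{f,g\} = f_xg_y - f_yg_x. \]
For $k \geq 1$ let $\G_k$ be the group of smooth area-preserving germs at $0$ of the form $z + O(|z|^{k+1})$, and let $\G_\infty = \bigcap_k \G_k$. We recall two standard facts.

First, any $\phi \in \G_k$ has an expansion $\phi(z) = z + X_f(z) + O(|z|^{k+2})$, where $f = \ell_k(\phi)$ is a homogeneous polynomial of degree $k+2$. The map $\ell_k$ is a homomorphism onto the space of such polynomials, with kernel $\G_{k+1}$. Moreover $[\G_k,\G_l] \subset \G_{k+l}$, and
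\begin{equation}\label{bracket}
\ell_{k+l}([\phi,\psi]) = \pm \{\ell_k(\phi), \ell_l(\psi)\}.
\end{equation}

Second, the equations
\[ X = x + S_Y(x,Y), \qquad y = Y + S_x(x,Y) \]
give a bijection between germs $(x,y) \mapsto (X,Y)$ in $\G_1$ and germs of \emph{generating functions} $S = O(|z|^3)$. The $k$-jet of the map and the $(k+1)$-jet of $S$ determine each other. The isotopy given by $tS$ has the Hamiltonian $H_t(X,Y) = -S(x,Y)$. Consequently, for $1 \leq k \leq \infty$, every element of $\G_k$ is the germ of the time-one map of a Hamiltonian $H_t = O(|z|^{k+2})$ supported in the open unit disc $D$.

For cubic forms $f$ and $g$ we define
\[ \vartheta(f,g) = f_{xxx}g_{yyy} - 3 f_{xxy}g_{xyy} + 3 f_{xyy}g_{xxy} - f_{yyy}g_{xxx}. \]
Let $\Sigma_h$ be a closed surface of genus $h$, and let $a_i, b_i$ be standard generators of its fundamental group.

\begin{prop}\label{leaf_formula}
Let $T$ be a symplectic surface containing $D$, and let $\rho$ be a symplectic action of $\pi_1(\Sigma_h)$ on $T$ whose germs at $0$ lie in $\G_1$. If $L \cong \Sigma_h$ is the leaf of the associated foliated bundle that corresponds to $0$, then
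\[ \int_L \gamma_{s_1} = \pm 2 \sum_{i=1}^h \vartheta \big(\ell_1 \rho(a_i), \ell_1 \rho(b_i) \big). \]
\end{prop}
\begin{proof}
Trivialise the foliated bundle over the sets of a good cover $\{U_\alpha\}$ of $\Sigma_h$. Near $L$ this gives transverse coordinates $z_\alpha$ with $z_\beta = \phi_{\beta\alpha}(z_\alpha)$, where $\phi_{\beta\alpha}$ is in the image of $\rho$. Let $\nabla^\alpha$ be the flat connection on $\nu$ defined by $z_\alpha$, and put $\nabla = \sum r_\beta \nabla^\beta$ for a partition of unity $\{r_\beta\}$ on $\Sigma_h$. In the coordinates $z_\alpha$ we have $\nabla^\beta = d + (D\phi_{\beta\alpha})^{-1} d(D\phi_{\beta\alpha})$, and therefore
\[ F_\nu \equiv \sum_\beta dr_\beta \wedge (D\phi_{\beta\alpha})^{-1} d(D\phi_{\beta\alpha}) \mod I^2. \]
The forms $\mu = \sum_\beta \ell_1(\phi_{\beta\alpha})\, dr_\beta$ glue to a closed one-form on $\Sigma_h$ with values in cubic forms, whose periods are given by $\pm \ell_1 \circ \rho$. Along $L$ the formula above reads $F_\nu \equiv DX_{\mu_x} \wedge dx + DX_{\mu_y} \wedge dy$. Since
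\[ \tr (DX_f\, DX_g) = 2f_{xy}g_{xy} - f_{xx}g_{yy} - f_{yy}g_{xx}, \]
we find
\[ \gamma_{s_1}|_L = -2 \tr (DX_{\mu_x} \wedge DX_{\mu_y}) = 2 (\mu_{xxx} \wedge \mu_{yyy} - 3 \mu_{xxy} \wedge \mu_{xyy}). \]
The claim follows by expressing the cup product on $\Sigma_h$ in terms of periods.
\end{proof}

\section{Smooth examples on closed manifolds}
We now construct an action to which Proposition \ref{leaf_formula} applies. It is built from a relation between commutators in three steps.

\medskip
\textbf{Step 1:} Solve the relation at the level of Taylor series.

\medskip
\textbf{Step 2:} Write the remaining flat germ as a product of commutators.

\medskip
\textbf{Step 3:} Extend the germs to diffeomorphisms with compact support.

\medskip
The first two steps use the shears $\sigma(x,y) = (x, y + x^2)$ and $\tau(x,y) = (x + y^2, y)$.

\begin{lem}\label{formal}
For every $\phi \in \G_3$ there are $u,v \in \G_2$ such that $\phi \equiv [u,\sigma][v,\tau]$ modulo $\G_\infty$.
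\end{lem}
\begin{proof}
Suppose that $k \geq 3$ and that $u,v \in \G_2$ solve the congruence modulo $\G_k$. For $k = 3$ we may take $u = v = Id$. Let $\delta = ([u,\sigma][v,\tau])^{-1}\phi \in \G_k$. We have
\[ \{f, \ell_1(\sigma)\} = -x^2 f_y, \qquad \{f, \ell_1(\tau)\} = -y^2f_x, \]
and every monomial of degree $k+2$ is divisible by $x^2$ or by $y^2$. So by \eqref{bracket} there are $u',v' \in \G_{k-1}$ with $[u',\sigma][v',\tau] \equiv \delta$ modulo $\G_{k+1}$. Now $[uu',\sigma] = u[u',\sigma]u^{-1}[u,\sigma]$, similarly for $\tau$, and $\G_k/\G_{k+1}$ is central in $\G_1/\G_{k+1}$. Hence $uu'$ and $vv'$ solve the congruence modulo $\G_{k+1}$.

Each jet of $u$ and $v$ is altered only finitely often in this process. Borel's lemma, applied to the generating functions, realises the limiting Taylor series by elements of $\G_2$.
\end{proof}

\begin{lem}\label{flat}
For every $\phi \in \G_\infty$ there are $u,v \in \G_\infty$ such that $\phi = [u,\sigma][v,\tau]$.
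\end{lem}
\begin{proof}
Assume first that $\phi$ is the time-one map of a Hamiltonian $K_t$ that is supported in $D$ and vanishes to infinite order along the line $x = 0$. We show that its germ has the form $[u,\sigma]$.

The conjugate $\phi_m = \sigma^m \phi \sigma^{-m}$ is generated by $K^m_t(x,y) = K_t(x, y - mx^2)$. At a point of $D$ in the support of $K^m_t$ we have $mx^2 \leq 2$. The derivatives of $\sigma^{-m}$ on $D$ are $O(m)$, while every derivative of $K_t$ is $O(|x|^N)$ for all $N$. Thus, uniformly in $t$,
\begin{equation}\label{decay}
\| K^m_t \|_{C^r(D)} = O(m^{-N}) \quad \text{for all $r$ and $N$}.
\end{equation}
Choose a function $\beta$ supported in $D$ and equal to $1$ near $0$, and let $\tilde\phi_m$ be the time-one map of $\beta K_t^m$. By \eqref{decay} we have $\sum_m \|\tilde\phi_m - Id\|_{C^r} < \infty$ for every $r$. So the products $u_m = \tilde\phi_0 \tilde\phi_1 \cdots \tilde\phi_m$ converge in the $C^\infty$-topology to an area-preserving map $u$. The germ of $u$ lies in $\G_\infty$, as this is true of each factor.

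The vector fields of the Hamiltonians $\beta K^m_t$ vanish at $0$, and their Lipschitz constants have a finite sum $c$. Following their flows in succession therefore multiplies $|z|$ by at most $e^c$. Hence the cut-off has no effect on some neighbourhood of $0$ that is independent of $m$, and there $u_m = \phi_0 \cdots \phi_m$. It follows that $u_{m+1} = \phi \sigma u_m \sigma^{-1}$ on a fixed neighbourhood of $0$. In the limit we obtain $\phi = [u,\sigma]$. In the same way, a Hamiltonian vanishing to infinite order along $y = 0$ generates a germ of the form $[v,\tau]$.

In general, $\phi$ is generated by a Hamiltonian $H_t$ that is supported in $D$ and vanishes to infinite order at $0$. Let $\chi$ be a smooth function on $\R^2 \setminus \{0\}$ that is homogeneous of degree zero, with $\chi = 1$ for $|y| \leq |x|$ and $\chi = 0$ for $|y| \geq 2|x|$. Then $\chi H_t$ is smooth and vanishes to infinite order along $x = 0$. Denote its flow by $\psi_t$. The map $\psi_1^{-1}\phi$ is generated by $((1-\chi)H_t) \circ \psi_t$. Since $\psi_t(z) = z + O(|z|^2)$, this function vanishes on the cone $|y| \leq |x|/2$ near $0$. After multiplication by a bump function it vanishes to infinite order along $y = 0$. Thus $\psi_1 = [u,\sigma]$ and $\psi_1^{-1}\phi = [v,\tau]$ as germs.
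\end{proof}

For Step 3 we use Banyaga's results on the flux and Calabi homomorphisms in the following form.

\begin{thm}[\cite{Ban}, cf.\ \cite{McS}, Ch.\ 10]\label{Banyaga}
Let $(W,\omega = d\lambda)$ be a connected open symplectic surface, and let $\phi$ be the endpoint of a compactly supported symplectic isotopy. Suppose that $\phi^*\lambda - \lambda = df$, where $f$ has compact support and $\int_W f\omega = 0$. Then $\phi$ is a product of commutators of compactly supported Hamiltonian diffeomorphisms of $W$.
\end{thm}

Let $\mathcal H$ be the group of time-one maps of Hamiltonians $H_t = O(|z|^3)$ with compact support in $D$. Taking germs maps $\mathcal H$ onto $\G_1$.

\begin{lem}\label{extension}
If $\phi \in [\mathcal H, \mathcal H]$ is the identity near $0$, then $\phi$ is a product of commutators of elements of $\mathcal H$ that are the identity near $0$.
\end{lem}
\begin{proof}
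Let $\phi_t$ be an isotopy in $\mathcal H$ from the identity to $\phi$, and let $S_t$ be the generating functions of its germs. These are defined on a common neighbourhood of $0$, and we may assume that $S_0 = S_1 = 0$ there. With $\beta$ as in the previous proof, the functions $\beta(z/\epsilon) S_t(z)$ have $C^2$-norm $O(\epsilon)$. For small $\epsilon$ they therefore generate a loop $\psi_t$ of compactly supported symplectomorphisms of $D$, based at the identity, with $\psi_t = \phi_t$ near $0$. So $\psi_t^{-1}\phi_t$ joins the identity to $\phi$ and has compact support in $W = D \setminus \{0\}$.

Put $\lambda = x\,dy$. For $\psi \in \mathcal H$ there is a unique function $f_\psi$ with compact support in $D$ such that $\psi^*\lambda - \lambda = df_\psi$, and $f_{\psi\psi'} = f_\psi \circ \psi' + f_{\psi'}$. Hence $f_\psi(0)$ and $\int_D f_\psi \omega$ define homomorphisms $\mathcal H \to \R$, both of which vanish on $\phi$. As $f_\phi$ is constant near $0$, it has compact support in $W$, and Theorem \ref{Banyaga} applies.
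\end{proof}

\begin{prop}\label{codim_two}
For some $h$ there is a homomorphism $\rho \colon \pi_1(\Sigma_h) \to \mathcal H$ with $\int_L \gamma_{s_1} \neq 0$.
\end{prop}
\begin{proof}
Choose $\alpha_1,\beta_1,\alpha_2,\beta_2 \in \G_1$ whose images under $\ell_1$ are $x^3$, $y^3$, $-3x^2y$ and $xy^2$. We have
\begin{equation}\label{values}
\begin{aligned}
\{x^3,y^3\} &= 9x^2y^2, & \{x^2y,xy^2\} &= 3x^2y^2, \\
\vartheta(x^3,y^3) &= 36, & \vartheta(x^2y,xy^2) &= -12.
\end{aligned}
\end{equation}
By \eqref{bracket} the germ $[\alpha_1,\beta_1][\alpha_2,\beta_2]$ lies in $\G_3$. Lemmas \ref{formal} and \ref{flat} give $u,v,u',v' \in \G_2$ with
\[ [\alpha_1,\beta_1][\alpha_2,\beta_2][\tau,v'][\sigma,u'][\tau,v][\sigma,u] = 1. \]
Lift these germs to $\mathcal H$. The left side becomes an element of $[\mathcal H,\mathcal H]$ that is the identity near $0$. By Lemma \ref{extension} it can be cancelled by further commutators of elements with trivial germ, and the resulting relation defines $\rho$. Every commutator after the first two has an entry in the kernel of $\ell_1$. So Proposition \ref{leaf_formula} gives $\int_L \gamma_{s_1} = \pm 2(36 + 36)$.
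\end{proof}

\begin{rem}\label{sign}
Remarks 5.3 and 5.9 of \cite{Bow} assert that $\gamma_{p_1}$ vanishes on leaves with trivial linear holonomy, on the grounds that its cocycle $\vartheta$ is a multiple of the coboundary of $(x^2y^2)^*$. By \eqref{values}, the values of these two cochains on the pairs $(x^3,y^3)$ and $(x^2y,xy^2)$ are in the ratios $3:-1$ and $3:1$, so they are not proportional. The non-triviality theorems of \cite{Bow} do not depend on those remarks.
\end{rem}

\begin{thm}\label{smooth_closed}
For every $n \geq 1$ there is a $C^\infty$ foliated $T^{2n}$-bundle with Hamiltonian holonomy over a closed manifold, together with a closed leaf $L$, such that:
\begin{enumerate}
\item the bundle and the normal bundle of the foliation are topologically trivial;
\item $L$ has trivial linear holonomy;
\item $\gamma_P|_L \neq 0$ for every monomial $P$ of degree at most $4n$ in the Pontryagin classes.
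\end{enumerate}
The same holds with fibre $\R^{2n}$.
\end{thm}
\begin{proof}
Embed $D$ symplectically in $T = T^2$ or $T = \R^2$, and form the foliated $T$-bundle with the holonomy $\rho$ of Proposition \ref{codim_two}. Its structure group consists of compactly supported diffeomorphisms of $D$, so it is trivial by Smale's theorem \cite{Sma}. The normal bundle is the tangent bundle along the fibres and is thus trivial as well.

Now take the product of $n$ copies of this bundle, and let $L \cong (\Sigma_h)^n$ be the product of the central leaves. Properties (1) and (2) are clear. For $m \geq 2$ the form $s_m$ vanishes on each factor, and hence on the product. So \eqref{newton} gives $p_k = p_1^k/k!$, and a monomial of degree $4j$ is a positive multiple of $p_1^j$. By Lemma \ref{product},
\[ \gamma_{p_1^j} = j! \sum_{i_1 < \dots < i_j} \gamma^{(i_1)} \wedge \dots \wedge \gamma^{(i_j)}, \]
where $\gamma^{(i)}$ is the class $\gamma_{p_1}$ of the $i$-th factor. For $j \leq n$ this is non-zero on $L$ by the K\"unneth formula.
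\end{proof}

\section{Foliated bundles of character varieties}
Let $\Sigma$ be a closed surface of genus $g \geq 2$ with a base point, and let $\Gamma$ be the mapping class group of the pointed surface. Put
\[ R = \Big\{ (A_i,B_i) \in SU(2)^{2g} \ \Big| \ \prod_{i=1}^g [A_i,B_i] = -1 \Big\}, \qquad N = R/SO(3), \]
where $SO(3)$ acts by conjugation. We identify $\mathfrak{su}(2)$ with $\R^3$ so that the bracket is the cross product, and we write $\cdot$ for the Euclidean inner product.

We recall some facts from \cite{AB} and \cite{Gol}. The action of $SO(3)$ is free, and $N$ is a closed manifold of dimension $2n = 6g-6$. A point $\rho \in R$ defines a flat $SO(3)$-bundle $\Ad\rho$ on $\Sigma$ whose cohomology vanishes in degrees $0$ and $2$. Differentiating flat connections identifies $T_{[\rho]}N$ with $H^1(\Sigma,\Ad\rho)$, and $\omega(\xi,\eta) = \int_\Sigma \xi \cdot \eta$ is a symplectic form on $N$.

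The mapping class group of the complement of a disc in $\Sigma$ acts on $R$ by precomposition. The boundary twist acts as conjugation by $-1$, that is, trivially. So $\Gamma$ acts on $R$, and symplectically on $N$. Furthermore $\pi_1(\Sigma) \rtimes \Gamma$ acts on the vector bundle $E = R \times_{SO(3)} \R^3$ over $N$ by
\[ a\,[\rho,v] = [\rho, \Ad\rho(a)v], \qquad \varphi\,[\rho,v] = [\rho \circ \varphi^{-1},v] \]
for $a \in \pi_1(\Sigma)$ and $\varphi \in \Gamma$.

Let $C \to B$ be a $\Sigma$-bundle with a section. Its monodromy $\pi_1(B) \to \Gamma$ defines a foliated $N$-bundle $M \to B$, whose foliation $\F$ is transversely symplectic of codimension $2n$. Consider the $\Sigma$-bundle
\[ \pi \colon X = C \times_B M \longrightarrow M \]
with the pulled back foliation. Let $e$ be the Euler class of its vertical tangent bundle, so that $\kappa_j = \pi_!(e^{j+1})$ is the pullback of the $j$-th Mumford-Morita-Miller class of $C \to B$. Since $\pi_1(C) = \pi_1(\Sigma) \rtimes \pi_1(B)$, the bundle $E$ gives a foliated $SO(3)$-vector bundle on $X$, again denoted by $E$. Its restriction to the fibre of $\pi$ over $[\rho]$ is $\Ad\rho$.

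Choose a metric Bott connection on $E$. Its curvature $F_E$ is the cross product with an $E$-valued two-form $\Phi$. Modulo $I^2$ we may regard $\Phi$ as a closed leafwise one-form
\[ A \in \Omega^1_\F(X, \Hom(\nu,E)), \qquad A(v) = \iota_v\Phi. \]
On a fibre of $\pi$, the class of $A(v)$ is the derivative of the flat connection in the direction $v$. Thus $v \mapsto [A(v)]$ is, up to sign, the isomorphism $T_{[\rho]}N \cong H^1(\Sigma,\Ad\rho)$. Define the adjoint $A^* \in \Omega^1_\F(X,\Hom(E,\nu))$ by $\omega(A^*\xi,v) = \xi \cdot A(v)$. Then the definition of $\omega$ says that
\begin{equation}\label{left_inverse}
\pi_!(A^* \wedge A) = \pm Id_\nu.
\end{equation}
The product in the opposite order is computed by the class of the diagonal.

\begin{lem}\label{diagonal}
In $H^2_\F(X,\End E)$ one has $A \wedge A^* = \pm e\, Id_E$.
\end{lem}
\begin{proof}
Give $Y = X \times_M X$ the foliation pulled back from $M$. Let $r_1,r_2 \colon Y \to X$ be the projections, and put $W = \Hom(r_2^*E,r_1^*E)$. We compare two closed leafwise two-forms with values in $W$. The first is $K = r_1^*A \wedge r_2^*A^*$. The second is $\Delta = U\,Q$. Here $U$ is a Thom form supported in a fibrewise tubular neighbourhood of the diagonal, and $Q$ is the section of $W$ over this neighbourhood given by parallel transport along short paths in the fibres of $\pi$. Since $E$ is flat along the leaves, $Q$ is leafwise parallel.

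On a fibre $\Sigma \times \Sigma$ of $Y \to M$, the cohomology with coefficients in $W$ is concentrated in degree two, by the K\"unneth formula. Poincar\'e duality identifies it with $\End H^1(\Sigma,\Ad\rho)$, where a class $\Xi$ acts by $\xi \mapsto (r_1)_!(\Xi \wedge r_2^*\xi)$. The Thom class $\Delta$ acts as the identity. By \eqref{left_inverse}, $K$ acts as $\pm Id$. So for the appropriate sign, $K \mp \Delta$ is exact on every fibre.

Filter the leafwise complex of $Y$ by the degree along $M$. The cohomology of the fibres has constant dimension, so fibrewise Hodge theory identifies the term $E_1^{r,s}$ of the spectral sequence with the leafwise $r$-forms on $M$ with values in the bundle of $s$-th cohomology groups. This vanishes for $s \leq 1$. Hence a class in $H^2_\F(Y,W)$ is determined by its restrictions to the fibres, and $[K] = \pm[\Delta]$. On the diagonal, $K$ restricts to $A \wedge A^*$, the form $U$ represents $e$, and $Q$ is the identity.
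\end{proof}

We use this identity twice. It first gives a form of the families index theorem.

\begin{lem}\label{index}
In $H^{2j,2j}(M)$ one has $\tr F_\nu^{2j} = \pm \pi_!(e \wedge \tr F_E^{2j})$.
\end{lem}
\begin{proof}
Applying Lemma \ref{naturality} to $A \in H^{0,1}(X,\Hom(\nu,E))$ gives $F_E \wedge A = A \wedge F_\nu$. It follows that $F_E^{2j} \wedge A = A \wedge F_\nu^{2j}$ in $H^{2j,2j+1}(X,\Hom(\nu,E))$. Integration over the fibres of $\pi$ respects the powers of $I$, so it acts on these groups. By \eqref{left_inverse} we obtain
\begin{align*}
\tr F_\nu^{2j} &= \pm \pi_! \tr (A^* \wedge A \wedge F_\nu^{2j}) = \pm \pi_! \tr (A^* \wedge F_E^{2j} \wedge A) \\
&= \pm \pi_! \tr (A \wedge A^* \wedge F_E^{2j}),
\end{align*}
and Lemma \ref{diagonal} completes the proof.
\end{proof}

\begin{lem}\label{wick}
For $1 \leq j \leq n$ one has, in $H^{2n,2j}(X)$,
\[ \frac{\omega^{n-j}}{(n-j)!} \wedge \tr F_E^{2j} = \pm 2\,(2j+1)!!\; \frac{\omega^n}{n!} \wedge e^j. \]
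\end{lem}
\begin{proof}
The cross product with $\xi \in \R^3$ has eigenvalues $0$ and $\pm i|\xi|$, so $\tr F_E^{2j} = 2(-1)^j(\Phi \cdot \Phi)^j$. Choose a local orthonormal frame of $E$, and a local symplectic frame $v_a,w_a$ of $\nu$ with dual frame $\theta^a,\eta^a$. For $t \in \R^3$ put $P_a = t \cdot A(v_a)$ and $Q_a = t \cdot A(w_a)$. Then, modulo $I^2$ in the second formula,
\[ \omega = \sum_a \theta^a \wedge \eta^a, \qquad t \cdot \Phi \equiv \sum_a \big( \theta^a \wedge P_a + \eta^a \wedge Q_a \big). \]
The two-form $Z = A \wedge A^*$ takes values in symmetric endomorphisms, and $t \cdot Zt = 2\sum_a P_a \wedge Q_a$. The part of $\exp(\omega + t \cdot \Phi)$ that contains all the $\theta^a$ and $\eta^a$ is
\[ \prod_a \theta^a \wedge \eta^a \wedge (1 - P_a \wedge Q_a) = \frac{\omega^n}{n!} \wedge \exp \big( -\tfrac12\, t \cdot Zt \big). \]
Take the terms of degree $2j$ in $t$ and apply the $j$-th power of the Laplacian $\Delta_t$. This gives
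\[ \frac{\omega^{n-j}}{(n-j)!} \wedge (\Phi \cdot \Phi)^j = \frac{\omega^n}{n!} \wedge w_j(Z), \qquad w_j(Z) = \frac{1}{j!}\, \Delta_t^j \big( -\tfrac12\, t \cdot Zt \big)^j. \]
As $w_j$ is an $O(3)$-invariant homogeneous polynomial of degree $j$, the foliated class of $w_j(Z)$ depends only on the class of $Z$. By Lemma \ref{diagonal} it equals $\pm w_j(Id)\, e^j$. Finally $\Delta_t^j |t|^{2j} = (2j+1)!$ on $\R^3$, so that $w_j(Id) = \pm (2j+1)!!$.
\end{proof}

\begin{thm}\label{gamma_kappa}
On the foliated $N$-bundle $M$ one has
\[ \gamma_{s_j} = \pm 2\,(2j+1)!!\; \kappa_j \quad \text{in } H^{2j}_{\F}(M), \qquad 1 \leq j \leq 3g-3. \]
\end{thm}
\begin{proof}
Multiply the identity of Lemma \ref{index} by $\omega^{n-j}/(n-j)!$ and insert Lemma \ref{wick}. The result is
\[ \frac{\omega^{n-j}}{(n-j)!} \wedge s_j = \pm 2\,(2j+1)!!\; \frac{\omega^n}{n!} \wedge \pi_!(e^{j+1}), \]
and the claim follows from \eqref{def_gamma}.
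\end{proof}

\section{Independence of the foliated classes}
To apply Theorem \ref{gamma_kappa} we need surface bundles of small genus on which $\kappa_m$ is non-zero.

\begin{lem}\label{Faber}
For every $m \geq 1$ there is a surface bundle with a section, with fibre of genus $m+2$, over a closed connected $2m$-manifold $B$ such that $\kappa_m[B] \neq 0$.
\end{lem}
\begin{proof}
Put $g = m+2$. Faber proved that the class $\lambda_{g-1}\lambda_g$ vanishes on the normalisation of each boundary divisor of $\overline{\mathcal M}_g$, and that its product with $\kappa_{g-2}$ has non-zero degree (\cite{Fab}, Th.\ 2). A cohomology class on $\overline{\mathcal M}_g$ that vanishes on $\mathcal M_g$ is a sum of Gysin images from these normalisations (\cite{Del}, Cor.\ 8.2.8). Hence $\kappa_m \neq 0$ in $H^{2m}(\mathcal M_g)$. It remains non-zero in $H^{2m}(\Gamma)$, since the Euler number of the fibre of the universal curve is non-zero. By Thom's theorem on the representability of rational homology classes, it pairs non-trivially with a closed manifold mapping to $B\Gamma$.
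\end{proof}

\begin{thm}\label{independence}
Let $P$ be a non-zero real polynomial of degree $4j$ in the Pontryagin classes.
\begin{enumerate}
\item If $n \geq 9j/2$, there is a closed manifold $M$ with a smooth transversely symplectic foliation of codimension $2n$ such that $\omega^{n-j} \wedge P \neq 0$ in $H^{2n+2j}(M,\R)$. In particular $\gamma_P \neq 0$.
\item If $n \geq 9j$, there is a closed manifold with a smooth transversely symplectic foliation of codimension $2n$ that has trivial normal bundle and a closed leaf $L$ with $\gamma_P|_L \neq 0$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) We first choose, for each $m \geq 1$, a foliated bundle $M_m$ over a closed $2m$-manifold, with closed symplectic fibre of dimension $2n_m \leq 9m$, such that
\[ \int_{M_m} \omega^{n_m} \wedge \gamma_{s_m} \neq 0. \]
For $m = 1$ we take a foliated surface bundle over a surface with area-preserving holonomy and non-zero signature, which exists by \cite{KM1}. Here $n_1 = 1$. For $m \geq 2$ we take the foliated $N$-bundle associated to the surface bundle of Lemma \ref{Faber}. Then $n_m = 3m+3 \leq 9m/2$, and the integral is non-zero by Theorem \ref{gamma_kappa}.

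We now argue as in Thom's proof of the independence of Pontryagin numbers (\cite{MS}, \S 16). For a partition $\mu = (\mu_1,\dots,\mu_r)$ of $j$ put
\[ M_\mu = M_{\mu_1} \times \dots \times M_{\mu_r} \times T^{2l}, \qquad l = n - \sum_i n_{\mu_i} \geq 0, \]
where the symplectic torus is foliated by points. Expand the number
\[ c_{\lambda\mu} = \int_{M_\mu} \omega^n \wedge \gamma_{s_\lambda} \]
by Lemma \ref{product}. For reasons of dimension, a term is zero unless the parts of $\lambda$ assigned to $M_{\mu_i}$ add up to $\mu_i$ for each $i$. So $c_{\lambda\mu} = 0$ unless $\lambda$ refines $\mu$. For $\lambda = \mu$ the surviving terms are all equal and non-zero. The matrix $(c_{\lambda\mu})$ is therefore triangular and invertible. Since the $s_\lambda$ form a basis, $\omega^{n-j} \wedge P$ has non-zero integral over some $M_\mu$.

(2) This time we choose closed foliated manifolds $M'_m$ of codimension $2n'_m \leq 18m$, each with a closed leaf $L_m$ of dimension $2m$, such that $\int_{L_m}\gamma_{s_m} \neq 0$ and the real Chern classes of $\nu|_{L_m}$ vanish. For $m = 1$ we use Theorem \ref{smooth_closed} with $n = 1$. For $m \geq 2$ we let
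\[ M'_m = M_m \times_B M_m, \]
with the transverse symplectic form $\omega_1 - 2\omega_2$, where $\omega_1$ and $\omega_2$ are pulled back from the two factors. Then $n'_m = 6m+6 \leq 9m$. The inclusion of $M'_m$ in $M_m \times M_m$ is transverse to the product foliation. So Lemma \ref{product} and Theorem \ref{gamma_kappa} give
\[ \gamma_{s_m} = \pm 2\,(2m+1)!!\, \big(1 + (-2)^{-m}\big)\, \kappa_m. \]

The points of $R$ with all entries in the quaternion group $Q_8 \subset SU(2)$ form a finite $\Gamma$-invariant set. This set is non-empty because $[\mathbf i,\mathbf j] = -1$. Let $\rho$ be one of its points, and let $L_m$ be the leaf through $([\rho],[\rho])$. It is a finite cover of $B$, so $\int_{L_m} \gamma_{s_m} \neq 0$. Along $L_m$ the normal bundle has the form $(V,\omega) \oplus (V,-2\omega)$ for a flat symplectic vector bundle $V$. For a compatible complex structure this is $V \oplus \overline V \cong V \otimes_\R \mathbb C$. The latter is a flat complex vector bundle, so its real Chern classes vanish.

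Form the products $M'_\mu$ of codimension $2n$ as before, and integrate over the leaves $L_\mu = L_{\mu_1} \times \dots \times L_{\mu_r} \times \{pt\}$. The same triangularity argument gives a partition $\mu$ with $\gamma_P|_{L_\mu} \neq 0$.

Finally, pull the foliation back to the bundle of unitary frames of $\nu$ over $M'_\mu$. This is a closed manifold, and the pulled back foliation has codimension $2n$ and trivial normal bundle. The preimage $L$ of $L_\mu$ is a closed leaf. It is a principal $U(n)$-bundle over $L_\mu$ with vanishing real Chern classes, so $H^*(L_\mu) \to H^*(L)$ is injective by the Leray-Hirsch theorem. Hence $\gamma_P|_L \neq 0$.
\end{proof}

\begin{rem}
For $P = s_j$ a single factor suffices. The two conclusions then hold for $n \geq 3j+3$ and $n \geq 6j+6$ respectively.
\end{rem}

Bott vanishing shows that the ranges in Theorem \ref{independence} are optimal up to a constant factor. One would like to know whether the classes $\gamma_P$ are independent for all $n \geq j$. Theorem \ref{smooth_closed} reaches this bound for monomials, but the general case remains open, beginning with $p_1^2 - 2p_2$ in codimension four. The bundles of Theorem \ref{gamma_kappa} cannot decide it, because $\kappa_j$ vanishes for $j > g-2$ by a theorem of Looijenga \cite{Loo}. Our constructions also leave open the non-triviality of the Gelfand-Kalinin-Fuks class and of its foliated factor found in \cite{KM3}.

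\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang-Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{Ban} A.~Banyaga, \emph{Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math. Helv. \textbf{53} (1978), 174--227.

\bibitem{Bow} J.~Bowden, \emph{On foliated characteristic classes of transversely symplectic foliations}, arXiv:1108.1919.

\bibitem{Del} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem{Fab} C.~Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, Moduli of curves and abelian varieties, Aspects Math. E33, Vieweg, 1999, 109--129.

\bibitem{Gol} W.~M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

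\bibitem{HS} N.~Hitchin and J.~Sawon, \emph{Curvature and characteristic numbers of hyper-K\"ahler manifolds}, Duke Math. J. \textbf{106} (2001), 599--615.

\bibitem{Kap} M.~Kapranov, \emph{Rozansky-Witten invariants via Atiyah classes}, Compositio Math. \textbf{115} (1999), 71--113.

\bibitem{KaM} N.~Kawazumi and S.~Morita, \emph{The primary approximation to the cohomology of the moduli space of curves and cocycles for the stable characteristic classes}, Math. Res. Lett. \textbf{3} (1996), 629--641.

\bibitem{Kon} M.~Kontsevich, \emph{Rozansky-Witten invariants via formal geometry}, Compositio Math. \textbf{115} (1999), 115--127.

\bibitem{KM1} D.~Kotschick and S.~Morita, \emph{Signatures of foliated surface bundles and the symplectomorphism groups of surfaces}, Topology \textbf{44} (2005), 131--149.

\bibitem{KM3} D.~Kotschick and S.~Morita, \emph{The Gel'fand-Kalinin-Fuks class and characteristic classes of transversely symplectic foliations}, arXiv:0910.3414.

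\bibitem{Loo} E.~Looijenga, \emph{On the tautological ring of $\mathcal M_g$}, Invent. Math. \textbf{121} (1995), 411--419.

\bibitem{McS} D.~McDuff and D.~Salamon, \emph{Introduction to symplectic topology}, 2nd ed., Oxford University Press, 1998.

\bibitem{MS} J.~W. Milnor and J.~D. Stasheff, \emph{Characteristic classes}, Ann. of Math. Stud. 76, Princeton University Press, 1974.

\bibitem{Mol} P.~Molino, \emph{Classe d'Atiyah d'un feuilletage et connexions transverses projetables}, C. R. Acad. Sci. Paris S\'er. A \textbf{272} (1971), 779--781.

\bibitem{Sma} S.~Smale, \emph{Diffeomorphisms of the $2$-sphere}, Proc. Amer. Math. Soc. \textbf{10} (1959), 621--626.

\bibitem{Ste} S.~Sternberg, \emph{The structure of local homeomorphisms, III}, Amer. J. Math. \textbf{81} (1959), 578--604.

\end{thebibliography}

\end{document}
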